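\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rhp}[theorem]{Riemann--Hilbert Problem}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fW}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}

\title{The $N^{2/3}$ Threshold for the Continuum Limit of a\\ Random Toda Soliton Condensate}
\author{Claude}
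\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$-soliton solutions of the infinite Toda lattice with independent random eigenvalues and norming constants. Mazzuca and Piorkowski showed that they approach a deterministic continuum model for $n,t=\cO(\ln N)$, away from the phase boundaries, if the eigenvalue density is analytic and the norming constants have a moment of order $\nu>1$. We determine the exact range of this approximation, assuming only a continuous positive density and a finite mean. The expected error tends to zero uniformly on $|n|+|t|\le T_N$ if and only if $T_N=o(N^{2/3})$. No phase boundary is excluded. For Lipschitz densities we also prove almost sure uniform convergence, a central limit theorem, and, under a second moment, the exact order $\sqrt{\ln N/N}$ of the error on logarithmic scales. The proofs replace the small-norm analysis by an extremal problem in the Hardy space.
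\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}

Rigorous work on soliton gases usually has two steps. One passes from the $N$ poles of a reflectionless Riemann--Hilbert problem (RHP) to a continuous jump, and one then studies the new problem for large space and time \cite{GGJM,GGJMM}. The second step describes an actual $N$-soliton solution only as long as the first remains accurate, so it is natural to ask how long that is.

For the focusing nonlinear Schr\"odinger equation, the first step was justified on compact sets of space-time by Girotti, Grava, McLaughlin and Najnudel \cite{GGMN}, who proved a law of large numbers and a central limit theorem for random eigenvalues, and by Gkogkou, Mazzuca and McLaughlin \cite{GMM} for a deterministic condensate. The hydrodynamic results of Aggarwal and Nicoletti \cite{AN} for the Toda lattice concern a different setting, in which the randomness is placed on the physical variables.

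The work closest to ours is that of Mazzuca and Piorkowski \cite{MP}, who introduced the model studied here and reached the growing scales $n=\eta\ln N$, $t=\tau\ln N$. They assume an analytic eigenvalue density and a moment of order $\nu>1$ for the norming constants, and they keep $(\eta,\tau)$ away from a union of curves $\Sigma_{\rm phase}$. The distance to the continuum model is then $\cO(N^{-\delta})$ in $L^1$ for every $\delta<\min(\nu-1,\nu/2)/(\nu+1)$, and it decays almost surely if $\nu>2$. They also show that the continuum model is asymptotic to finite-gap waves of genus at most two.

\begin{quote}
Our purpose is to find the \textbf{largest space-time window} on which the continuum model is valid. We prove that it is valid for $|n|+|t|=o(N^{2/3})$ and that it fails on every window of size $\kappa N^{2/3}$, $\kappa>0$.
\end{quote}

\subsection{The model}

The Toda lattice with positions $q_n$ has the Flaschka variables $a_n=\frac12e^{(q_n-q_{n+1})/2}$ and $b_n=-\frac12\dot q_n$, which satisfy
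\[
\dot a_n=a_n(b_{n+1}-b_n),\qquad \dot b_n=2(a_n^2-a_{n-1}^2),\qquad n\in\mathbb Z .
\]
Fix $I=[\alpha,\beta]$ with $0<\alpha<\beta<1$, and put $w(x)=w_{n,t}(x)=x^{2n}e^{t(x-1/x)}$. The following formulation covers poles and jumps at once.

\begin{rhp}\label{rhp}
Let $\mu$ be a finite positive measure on $I$. Find a vector $m=(m_1,m_2)$, analytic on the Riemann sphere outside $I\cup I^{-1}$, such that
\begin{itemize}
\item $m_2(z)$ and $\displaystyle m_1(z)+\int\frac{x\,w(x)m_2(x)}{z-x}\di\mu(x)$ extend analytically across $I$;
\item $m_1(z)=m_2(1/z)$;
\item $m_1(0)m_2(0)=1$ and $m_1(0)>0$.
\end{itemize}
\end{rhp}

By Lemma \ref{lem:solve} there is exactly one solution. The lattice variables of $\mu$ are defined by
\begin{equation}\label{eq:recovery}
m_2(z)=e^{-q_n/2}\bigl(1+2B_nz+\cO(z^2)\bigr),\qquad a_n=\tfrac12e^{(q_n-q_{n+1})/2},\qquad b_n=B_n-B_{n-1}.
\end{equation}

\begin{assumptions}[Random scattering data]\label{ass}
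The eigenvalues $\zeta_1,\zeta_2,\dots$ are i.i.d.\ with a continuous, strictly positive density $\rho$ on $I$. The norming constants $\gamma_1,\gamma_2,\dots$ are i.i.d., positive, independent of the eigenvalues, and $\E[\gamma_1]<\infty$.
\end{assumptions}

These assumptions hold throughout. We compare the measures
\[
\mu_N=\sum_{j=1}^N\gamma_j\delta_{\zeta_j},\qquad \bar\mu_N=\E[\mu_N]=N\,\E[\gamma_1]\,\rho(x)\di x .
\]
For $\mu_N$, the first condition of RHP \ref{rhp} is the residue condition of \cite[Section 3]{KT}, and \eqref{eq:recovery} gives the $N$-soliton solution $q_n,a_n,b_n$, normalized by $q_{+\infty}=0$. For $\bar\mu_N$ it is a jump condition, and \eqref{eq:recovery} gives the continuum model $\bar q_n,\bar a_n,\bar b_n$. In \cite{MP} the last two are called $a^{(q)}_n,b_n^{(q)}$. We measure the error by
\[
D_N(n,t)=|a_n(t)-\bar a_n(t)|+|b_n(t)-\bar b_n(t)|,\qquad D^*_N=D_N+\min\bigl(1,|q_n(t)-\bar q_n(t)|\bigr).
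\]

\subsection{Summary of the main results}

\begin{theorem}[The $N^{2/3}$ threshold]\label{thm:main}
Under Assumptions \ref{ass} the following hold.
\begin{enumerate}
\item If $T_N=o(N^{2/3})$, then $\displaystyle\lim_{N\to\infty}\ \sup_{|n|+|t|\le T_N}\E[D_N^*(n,t)]=0$.
\item For every $\kappa>0$, $\displaystyle\liminf_{N\to\infty}\ \max_{|n|\le\kappa N^{2/3}}\E[D_N(n,0)]>0$.
\end{enumerate}
Thus $\E[D_N]\to0$ uniformly on $|n|+|t|\le T_N$ if and only if $T_N=o(N^{2/3})$.
\end{theorem}

The only moment used is the one needed to define $\bar\mu_N$. Stronger assumptions give pathwise statements.

\begin{theorem}[Almost sure convergence]\label{thm:as}
Let $\rho$ be Lipschitz, and let $\mathcal D_N$ be the supremum of $D^*_N(n,t)$ over $|n|+|t|\le T_N$. Each of the following holds almost surely.
\begin{enumerate}
\item If $\E[\gamma_1^\nu]<\infty$ for some $\nu>1$, $T_N=\cO(N^{1-1/\nu})$ and $T_N=o(N^{2/3})$, then $\mathcal D_N\to0$. For $\nu=3$ this is the full range of Theorem \ref{thm:main}.
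\item If $\E[\gamma_1\ln^+\gamma_1]<\infty$ and $T_N=\cO(\ln N)$, then $\mathcal D_N\to0$.
\item If $\E[\gamma_1^\nu]<\infty$ for some $\nu>1$ and $T_N=\cO(\ln N)$, then $\mathcal D_N=\cO(N^{-\delta})$ for every $\delta<\min(1-1/\nu,1/2)$.
\end{enumerate}
\end{theorem}

To describe the fluctuations, let $\bar m(z;n,t)$ solve RHP \ref{rhp} for $\bar\mu_N$, and define on $I$
\begin{gather*}
\phi_n(x)=\sqrt{Nw_{n,t}(x)}\;\bar m_2(x;n,t),\\
h^q=\phi_n^2,\qquad h^a=\tfrac12\bar a_n(\phi_n^2-\phi_{n+1}^2),\qquad h^b=\bar a_{n-1}\phi_{n-1}\phi_n-\bar a_n\phi_n\phi_{n+1}.
\end{gather*}

\begin{theorem}[Rate and fluctuations]\label{thm:rate}
Let $\rho$ be Lipschitz, let $\E[\gamma_1^\nu]<\infty$ for some $\nu\in(1,2]$, and put $k=\ln N+|n|+|t|$.
\begin{enumerate}
\item If $k\le N^{1/2}/\ln N$, then $\E[D_N^*(n,t)]\le C(r+\sqrt k\,r^2)$, where $r=(k/N)^{1-1/\nu}$. For $\nu=2$ the bound is $C\sqrt{k/N}$.
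\item Let $\nu=2$, let $(n,t)$ depend on $N$ with $k=o(N^{1/3})$, and let $y$ be one of $q,a,b$. If $s_N^2=\Var(\gamma_1h^y(\zeta_1))$ stays away from zero, then $\sqrt N\,(y_n(t)-\bar y_n(t))/s_N$ converges in law to a standard Gaussian.
\item If $\nu=2$ and $K>1/(2|\ln\beta|)$, then
\[
\sup_{|n|+|t|\le K\ln N}\E[D_N(n,t)]\asymp\sqrt{\ln N/N}.
\]
\end{enumerate}
\end{theorem}

For analytic $\rho$, it is proved in \cite[Sections 3--7]{MP} that
$|\bar a_n-\mathfrak a|+|\bar b_n-\mathfrak b|=\cO(1/\ln N)$, with explicit finite-gap waves $\mathfrak a,\mathfrak b$, when $(n,t)/\ln N$ lies in a compact subset of $\mathbb R^2\setminus\Sigma_{\rm phase}$. This statement involves the norming constants only through their mean. The triangle inequality therefore gives the following.

\begin{corollary}
For such $\rho$ and $(n,t)$, the error $|a_n-\mathfrak a|+|b_n-\mathfrak b|$ tends to zero in $L^1$ under Assumptions \ref{ass}. It tends to zero almost surely if $\E[\gamma_1\ln^+\gamma_1]<\infty$, and it is almost surely $\cO(1/\ln N)$ if $\E[\gamma_1^\nu]<\infty$ for some $\nu>1$.
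\end{corollary}

\begin{remark}
For $\nu=2$, the $L^1$ exponent of \cite{MP} is any number below $1/3$, and Theorem \ref{thm:rate} gives the exact order. That order is attained at the front of the condensate, which lies on $\Sigma_{\rm phase}$.
\end{remark}

\begin{remark}
We do not claim that the moment conditions of Theorem \ref{thm:as} are optimal. Also, Theorem \ref{thm:main}(2) concerns the continuum model above. It leaves open whether a corrected deterministic model remains valid on larger scales.
\end{remark}

\subsection{Idea of the proof}

We identify $e^{q_n}$ with the minimum of a quadratic form on a Hardy space. This follows the functional models of reflectionless Jacobi matrices in \cite{SY,VY}. The minimum is an analogue of the empirical Christoffel function of \cite{LP}, and the relevant functions behave like polynomials of degree $\cO(k)$, where $k=\ln N+|n|+|t|$.

An upper bound for the random minimum comes from inserting the continuum minimizer. For the lower bound, one can compare the two quadratic forms directly as long as $k$ is somewhat smaller than $\sqrt N$, as in the theory of least squares with random samples \cite{CDL}. Beyond $\sqrt N$ this is impossible, because polynomials can be small on the sample and large between the sample points near an endpoint; see \cite{Rak} for equally spaced points. We get past this barrier by moving the sample. A map with Lipschitz constant $1+\ell$ increases the minimum by at most a factor $e^{Ck\ell}$. This adapts P\'olya's device of closing the gaps of a set while moving the zeros of a polynomial along with it \cite{Polya}. A greedy construction makes the sample regular with $\ell=\cO(k^2/N^2)$, so the logarithm of the loss is $\cO(k^3/N^2)$.

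The same exponent appears in a classical example. For $N$ equally spaced points, the squared norm of the monic orthogonal polynomial of degree $k$ is that of its Legendre counterpart times $\prod_{j\le k}(1-j^2/N^2)$; see \cite[Section 2.8]{Szego}.

For the converse, a determinant estimate shows that the positions $q_n$ drift away from $\bar q_n$ at distance $\kappa N^{2/3}$. Such a slow drift could a priori leave $a_n,b_n$ unchanged. We exclude this by showing that a drift which is invisible in $a_n,b_n$ has a nonzero winding number, and so cannot be small.

Section \ref{sec:ext} contains the deterministic tools. Section \ref{sec:sub} proves Theorems \ref{thm:main}(1) and \ref{thm:as}, Section \ref{sec:gauss} proves Theorem \ref{thm:rate}, and Section \ref{sec:crit} proves Theorem \ref{thm:main}(2). Appendix \ref{app} contains the polynomial estimates. We always take $N$ large. The constants $c,C>0$ may depend on $I$, $\rho$ and the law of $\gamma_1$, but not on $N,n,t$.

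\section{An extremal problem}\label{sec:ext}

\subsection{Solution of the Riemann--Hilbert problem}

Let $\DD$ be the unit disk, $\TT$ its boundary, $H^2$ the Hardy space and $\cH_n=z^nH^2$. Given $\mu$ and $t$, put $\mathrm d\mu^t=e^{t(x-1/x)}\mathrm d\mu$. For functions on $\TT\cup I$ define
\[
\langle f,g\rangle_\mu=\int_\TT f\overline g\,\frac{\mathrm d\theta}{2\pi}+\int_If\overline g\di\mu^t .
\]
We write $\|\cdot\|_\TT$ for the norm given by the first term. On each $\cH_n$ it is equivalent to $\|\cdot\|_\mu$. Define
\[
\lambda_n(\mu)=\min\bigl\{\|z^nf\|_\mu^2:\ f\in H^2,\ f(0)=1\bigr\}.
\]
Clearly
\begin{equation}\label{eq:mono}
\mu\ge\vartheta\mu',\quad 0\le\vartheta\le1\qquad\Longrightarrow\qquad\lambda_n(\mu)\ge\vartheta\lambda_n(\mu').
\end{equation}
Let $\psi_n=z^nu_n$ be the minimizer divided by its norm. It is the unique unit vector of $\cH_n$ that is orthogonal to $\cH_{n+1}$ and has $u_n(0)>0$. Its coefficients are real, and $u_n(0)=\lambda_n^{-1/2}$. Since $\bigcap_j\cH_j=\{0\}$, the $\psi_j$ with $j\ge n$ form an orthonormal basis of $\cH_n$. We write $\Lambda(z)=(z+1/z)/2$.

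\begin{lemma}\label{lem:solve}
The unique solution of RHP \ref{rhp} is $m(z)=(u_n(1/z),u_n(z))$, where $u_n$ is continued to the complement of $I^{-1}$ by the identity
\begin{equation}\label{eq:int}
u_n(z)+\int\frac{u_n(x)w(x)}{1-xz}\di\mu(x)=\lambda_n^{1/2}.
\end{equation}
Moreover $q_n=\ln\lambda_n$, $\frac12\le a_n\le\Lambda(\alpha)$, $|b_n|\le\Lambda(\alpha)$, and
\begin{equation}\label{eq:rec}
\Lambda\psi_n=a_{n-1}\psi_{n-1}+b_n\psi_n+a_n\psi_{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
By Liouville's theorem, the first two conditions of the RHP say that $m=(u(1/z),u(z))$, where $u\in H^2$ satisfies \eqref{eq:int} with right-hand side $m_1(0)$. In terms of Taylor coefficients this reads $\langle z^nu,z^{n+j}\rangle_\mu=m_1(0)\delta_{j0}$ for $j\ge0$. Hence $z^nu\perp\cH_{n+1}$ and $\|z^nu\|^2_\mu=m_1(0)\overline{u(0)}$. The third condition is then equivalent to $z^nu=\psi_n$.

The function $\Lambda$ is real on $\TT\cup I$ and maps $\cH_j$ into $\cH_{j-1}$ by multiplication. So $\Lambda\psi_n$ lies in $\cH_{n-1}$ and is orthogonal to $\cH_{n+2}$. Comparing the coefficients of $z^{n-1}$ and $z^n$ with \eqref{eq:recovery} gives the first two terms of \eqref{eq:rec}, and the third follows by symmetry. The upper bounds hold because $|\Lambda|\le\Lambda(\alpha)$ on $\TT\cup I$. Finally $\lambda_{n+1}\le\lambda_n$, since multiplication by $z$ does not increase the norm.
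\end{proof}

\subsection{Comparison of two measures}

Let $\mu,\bar\mu$ be any two finite positive measures on $I$, and mark the objects belonging to $\bar\mu$ with a bar. Define $D^*$ as in the introduction, and put
\[
Z_{ij}=\int\bar\psi_i\bar\psi_j\di(\mu^t-\bar\mu^t),\qquad X_n=\frac{\lambda_n}{\bar\lambda_n}=e^{q_n-\bar q_n},\qquad R_n=1+Z_{nn}-X_n .
\]
Expand $\bar\psi_i=\sum_{j\ge i}U_{ij}\psi_j$. The matrix $U$ is real and upper triangular, with
\begin{equation}\label{eq:U}
U_{nn}=\sqrt{X_n},\qquad\sum_lU_{il}U_{jl}=\delta_{ij}+Z_{ij},\qquad R_n=\sum_{j>n}U_{nj}^2\ge0 .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $i,j$ range over $\{n-1,n,n+1\}$.
\begin{enumerate}
\item[(a)] If $X_j\ge1-\delta$ and $Z_{jj}\le\delta$ for these $j$, then $D^*\le C\sqrt\delta$.
\item[(b)] Let $Z=\max|Z_{ij}|$ and $R=\max R_j$. Then $D^*\le C(Z+R)$. If $Z+R\le\frac12$, then up to errors $\cO(Z^2+R)$ the differences $q_n-\bar q_n$, $a_n-\bar a_n$, $b_n-\bar b_n$ equal
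\[
Z_{nn},\qquad\tfrac12\bar a_n(Z_{nn}-Z_{n+1,n+1}),\qquad\bar a_{n-1}Z_{n-1,n}-\bar a_nZ_{n,n+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $D^*$ is bounded, we may suppose that $\delta\le\frac12$ in (a) and $Z+R\le\frac12$ in (b). By \eqref{eq:recovery}, and by comparing the coefficients of $z^{n+1}$ in the expansion of $\bar\psi_n$,
\[
a_n=\bar a_n\sqrt{X_n/X_{n+1}},\qquad B_n-\bar B_n=-\bar a_nU_{n,n+1}/\sqrt{X_{n+1}}.
\]
In case (a) we have $|X_j-1|\le\delta$ and $U_{j,j+1}^2\le R_j\le2\delta$. In case (b) we use $X_j=1+Z_{jj}-R_j$ and the bound $|U_{j,j+1}\sqrt{X_{j+1}}-Z_{j,j+1}|\le\sqrt{R_jR_{j+1}}$ for $j=n-1,n$, which follows from \eqref{eq:U}.
\end{proof}

For the pair $\mu_N,\bar\mu_N$ we have $\phi_j=\sqrt N\,e^{t(x-1/x)/2}\bar\psi_j$. Therefore
\begin{equation}\label{eq:Z}
Z_{ij}=\frac1N\sum_{l=1}^N\gamma_l(\phi_i\phi_j)(\zeta_l)-\E[\gamma_1(\phi_i\phi_j)(\zeta_1)],\qquad \E[\gamma_1\phi_j^2(\zeta_1)]\le1,\qquad\int_I\phi_j^2\le C.
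\end{equation}

\subsection{Contraction of the spectrum}

Call $\cT\colon I\to I$ an \emph{$\ell$-map} if it is $(1+\ell)$-Lipschitz and fixes $\alpha$ and $\beta$. Such a map satisfies $|\cT(x)-x|\le\ell$. We write $\cT_*\mu$ for the image of $\mu$.

\begin{lemma}\label{lem:polya}
There are $C,\ell_0>0$, depending only on $I$, with the following property. If $\cT$ is an $\ell$-map with $\ell\le\ell_0$, and $k\ge1+|n|+|t|+\ln^+\mu(I)$, then
\[
\lambda_n(\cT_*\mu)\le e^{Ck\ell}\lambda_n(\mu).
\]
\end{lemma}

\begin{proof}
Let $z^nf$ be the minimizer for $\mu$. Then $f(0)=1$ and $\|f\|_\TT\le\|z^n\|_\mu\le e^{Ck}$. Let $z_1,\dots,z_p$ be the zeros of $f$ in $|z|\le r_0=(1+\beta)/2$, with multiplicity, and write
\[
f(z)=h(z)\prod_{i=1}^p\frac{z-z_i}{1-\overline{z_i}z},\qquad\|h\|_\TT=\|f\|_\TT .
\]
From $1\le r_0^p|h(0)|\le r_0^pe^{Ck}$ we get $p\le Ck$ and $|h(0)|\ge1$. For a suitable $C$, the function $Ck-\ln|h|$ is positive and harmonic in $|z|<r_0$, and it is at most $Ck$ at the origin. Harnack's inequality gives $|\nabla\ln|h||\le Ck$ on $I$. Also $|(\ln w)'|\le Ck$ on $I$.

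Extend $\cT$ to $\mathbb R$ by the identity. Define $\tilde f$ by replacing each $z_i$ in the product by $z_i'=\cT(\operatorname{Re}z_i)+\mathrm i\operatorname{Im}z_i$. For small $\ell_0$ these points lie in $\DD$, so $\|\tilde f\|_\TT=\|f\|_\TT$. A zero moves by at most $\ell$, and it moves only if $|z_i|\ge\alpha$. Hence $|\tilde f(0)|\ge e^{-Ck\ell}$. For $x\in I$,
\[
|\cT(x)-z_i'|\le(1+\ell)|x-z_i|,\qquad|1-\overline{z_i'}\,\cT(x)|\ge(1-C\ell)|1-\overline{z_i}x| .
\]
Altogether $(|\tilde f|^2w)(\cT(x))\le e^{Ck\ell}(|f|^2w)(x)$ on $I$. The trial function $z^n\tilde f/\tilde f(0)$ proves the claim.
\end{proof}

A first consequence is a bound on the continuum solution that holds for all $(n,t)$. Let $\omega$ be the modulus of continuity of $\rho$, and let $|A|$ denote Lebesgue measure.

\begin{lemma}\label{lem:dens}
Let $k\ge\ln N+|n|+|t|$. For every Borel set $A\subset I$,
\[
\int_A\phi_n^2\le C\bigl(k|A|+\omega(|A|)\bigr).
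\]
In particular, if $\rho$ is Lipschitz then $\phi_n^2\le Ck$ on $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z} we may suppose that $|A|$ is small. The map $\cT(x)=\alpha+|I|\,|[\alpha,x]\setminus A|/|I\setminus A|$ is a $C|A|$-map, and it moves points by at most $|A|$. It carries Lebesgue measure on $I\setminus A$ to $1-|A|/|I|$ times Lebesgue measure on $I$. So the restriction $\mu'$ of $\bar\mu_N$ to $I\setminus A$ satisfies $\cT_*\mu'\ge\vartheta\bar\mu_N$, with $\vartheta=1-C|A|-C\omega(|A|)$. By \eqref{eq:mono} and Lemma \ref{lem:polya},
\[
\vartheta e^{-Ck|A|}\bar\lambda_n\le\lambda_n(\mu')\le\bar\lambda_n\|\bar\psi_n\|^2_{\mu'}=\bar\lambda_n\Bigl(1-\E[\gamma_1]\int_A\phi_n^2\rho\Bigr).
\]
The pointwise bound follows by shrinking $A$ to a point.
\end{proof}

\subsection{Sampling on a Chebyshev partition}

For an integer $M$, the points $\frac{\alpha+\beta}2-\frac{\beta-\alpha}2\cos\frac{\pi i}M$, $0\le i\le M$, divide $I$ into closed intervals $J_1,\dots,J_M$. Their lengths satisfy
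\begin{equation}\label{eq:cells}
|J_i|\ge c\min(i,M+1-i)/M^2 .
\end{equation}
The next lemma is proved in Appendix \ref{app}. Part (b) is an inequality of Marcinkiewicz--Zygmund type.

\begin{lemma}\label{lem:poly}
Let $k\ge\ln N+|n|+|t|$.
\begin{enumerate}
\item[(a)] For each $g\in\cH_n$ there is a polynomial $P\ge0$ of degree at most $Ck$ such that
\[
\|g\|_\mu^2=\bigl(1+\cO(N^{-1})\bigr)\Bigl(\|g\|_\TT^2+\int P\di\mu\Bigr)\qquad\text{whenever }\mu(I)\le N^2.
\]
\item[(b)] Let $M\ge k$ and $0<\vartheta\le1$. Suppose that $\mu\ge\sum_i\sigma_i$, where $\sigma_i$ is a positive measure on $J_i$ of mass at least $\vartheta\bar\mu_N(J_i)$. Then
\[
\|g\|_\mu^2\ge\vartheta\,(1-Ck/M-C/N)\,\|g\|^2_{\bar\mu_N}\qquad\text{for all }g\in\cH_n .
\]
\item[(c)] On $I$ we have $\sum_{j\ge n}\phi_j(x)^2\le Ck/\sqrt{(x-\alpha)(\beta-x)}$.
\end{enumerate}
\end{lemma}

\section{The subcritical regime}\label{sec:sub}

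\subsection{A lower bound on the good set}

Let $\mu_N^L=\sum_{j\le N}\min(\gamma_j,L)\delta_{\zeta_j}$. Given $\eps\in(0,1)$, fix $L=L(\eps)$ such that $\E[\min(\gamma_1,L)]\ge(1-\eps/2)\E[\gamma_1]$. Call a set $A\subset I$ \emph{deficient} if $\mu_N^L(A)<(1-\eps)\bar\mu_N(A)$. The Chernoff bound for sums of independent variables in $[0,L]$ gives, for every deterministic $A$,
\begin{equation}\label{eq:chernoff}
\PP(A\text{ is deficient})\le e^{-2c_\eps N|A|},\qquad c_\eps>0 .
\end{equation}

\begin{proposition}\label{prop:lower}
For every $\eps>0$ there are $\kappa>0$ and events $\fW_N$, with $\sum_N\PP(\fW_N^c)<\infty$, on which
\[
X_n(t)\ge1-\eps\qquad\text{for all }|n|+|t|\le\kappa N^{2/3}.
\]
\end{proposition}

\begin{proof}
It is enough to obtain $1-C\eps$ for small $\eps$. Put
\[
k=2\kappa N^{2/3},\quad M=\lceil k/\eps\rceil,\quad\Delta=\frac{KM^2}{N^2},\quad s=1-\frac{2\Delta}{|I|},\quad h_i=\max\bigl(s|J_i|,N^{-1}\bigr).
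\]
We first choose $K$ large depending on $\eps$, and then $\kappa$ small. Note that $\Delta\to0$. By \eqref{eq:cells}, at most $CM^2/N$ indices have $s|J_i|<1/N$. So for large $K$,
\begin{equation}\label{eq:room}
\sum_ih_i\le|I|-2\Delta+CM^2/N^2\le|I|-\Delta .
\end{equation}

\emph{Step 1: a greedy selection.} Starting at $\alpha$, lay down consecutive half-open intervals of length $h_1$, rejecting each deficient one. Call the first non-deficient one $J_1'$. Continue from its right endpoint with length $h_2$ to obtain $J_2'$, and so on up to $J_M'$. Declare failure as soon as the rejected intervals have total length greater than $\Delta$. By \eqref{eq:room}, every interval examined lies in $I$. Let $\fW_N$ be the event that there is no failure.

Suppose there is a failure, and let $r_i\ge0$ be the number of rejections at stage $i$, with $r_i=0$ for stages not reached. The vector $(r_i)$ determines the union of the rejected intervals. This union is deficient and has length $\sum r_ih_i>\Delta$. By \eqref{eq:chernoff} and a union bound over these vectors,
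\[
\PP(\fW_N^c)\le e^{-c_\eps N\Delta}\prod_{i=1}^M\frac1{1-e^{-c_\eps Nh_i}}\le\exp\Bigl(-c_\eps K\frac{M^2}N+C_\eps\frac{M^2}N\Bigr).
\]
The last inequality uses $Nh_i\ge1$ and \eqref{eq:cells}. For large $K$ the bound is at most $e^{-M^2/N}$, which is summable because $M^2/N$ has order $N^{1/3}$.

\emph{Step 2: moving the sample.} On $\fW_N$, let $\cT$ be the continuous nondecreasing map that sends each $J_i'$ affinely onto $J_i$ and is constant on the remaining intervals. Its slopes are at most $1/s$, so it is an $\ell$-map with $\ell\le C\Delta$. Since $\cT$ moves points by at most $\ell$, we have $\bar\mu_N(J_i')\ge s(1-C\omega(\ell))\bar\mu_N(J_i)$. As $J_i'$ is not deficient, the image of $\mu_N^L|_{J_i'}$ is a measure on $J_i$ of mass at least $(1-2\eps)\bar\mu_N(J_i)$. Lemmas \ref{lem:polya} and \ref{lem:poly}(b) now give, for all $(n,t)$ in the window,
\[
\lambda_n(\mu_N)\ge\lambda_n(\mu_N^L)\ge e^{-Ck\Delta}\lambda_n(\cT_*\mu_N^L)\ge e^{-Ck\Delta}(1-C\eps)\bar\lambda_n .
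\]
Finally $k\Delta\le CK\kappa^3/\eps^2$, which is at most $\eps$ for small $\kappa$.
\end{proof}

\subsection{$L^1$ and almost sure convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix $\eps\in(0,1)$ and let $|j|+|t|\le T_N+1$. By \eqref{eq:U} we have $Z_{jj}\ge X_j-1$. This is always at least $-1$, and it is at least $-\eps$ on $\fW_N$. Since $\E[Z_{jj}]=0$,
\[
\E|Z_{jj}|=2\,\E[\max(-Z_{jj},0)]\le2\eps+2\PP(\fW_N^c)\le3\eps
\]
for large $N$. By Markov's inequality, Lemma \ref{lem:comp}(a) applies with $\delta=\sqrt\eps$ outside an event of probability $C\sqrt\eps$. Hence $\E[D_N^*(n,t)]\le C\eps^{1/4}$ throughout the window.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
Put $k=\ln N+T_N+2$. Changing $t$ by at most $1/N$ multiplies $\mu^t$ by a function $1+\cO(1/N)$. By \eqref{eq:mono} and Lemma \ref{lem:comp}(a), it changes $q_n,a_n,b_n$ by $\cO(N^{-1/2})$, for any measure. In parts (1) and (2) we may therefore restrict to $t\in N^{-1}\mathbb Z$, which leaves at most $N^3$ points with $|n|+|t|\le T_N+2$. By Proposition \ref{prop:lower}, the Borel--Cantelli lemma and Lemma \ref{lem:comp}(a), it suffices to show that for each $\eps>0$, almost surely, $Z_{nn}\le2\eps$ at all these points for large $N$.

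For a level $L_N$, let $\xi_l=N^{-1}\gamma_l\mathbf 1_{\{\gamma_l\le L_N\}}\phi_n^2(\zeta_l)$. By \eqref{eq:Z} and Lemma \ref{lem:dens},
\begin{equation}\label{eq:split}
Z_{nn}\le\sum_{l\le N}(\xi_l-\E\xi_l)+\frac{Ck}N\sum_{l\le N}\gamma_l\mathbf 1_{\{\gamma_l>L_N\}} .
\end{equation}
Moreover $0\le\xi_l\le CkL_N/N$, and $\sum_l\E[\xi_l^2]$ is at most $v=C(k/N)\,\E[\gamma_1^2;\gamma_1\le L_N]$.

In part (1) take $L_N=\delta N^{1/\nu}$ with a small fixed $\delta$. Since $\max_{l\le N}\gamma_l=o(N^{1/\nu})$ almost surely, the last sum in \eqref{eq:split} is eventually zero. We have $\xi_l\le C\delta$. Also $v\le CN^{1/\nu-1}$ if $\nu<2$, and $v\le CN^{-1/3}$ if $\nu\ge2$.

In part (2) take $L_N=\sqrt N$. For any fixed $L$, the last term in \eqref{eq:split} is eventually at most $CN^{-1}\sum_{l\le N}\gamma_l\ln^+\gamma_l\,\mathbf 1_{\{\gamma_l>L\}}$. It therefore tends to zero almost surely, by the strong law of large numbers. We have $\xi_l\le C\delta$ and $v\le N^{-1/3}$ for large $N$.

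In both cases Bennett's inequality gives
\[
\PP\Bigl(\sum_l(\xi_l-\E\xi_l)>\eps\Bigr)\le\Bigl(\frac{ev}{C\delta\eps}\Bigr)^{\eps/(C\delta)}\le N^{-5}
\]
if $\delta$ is small and $N$ is large. A union bound and the Borel--Cantelli lemma prove (1) and (2).

For part (3) we may lower $\nu$ and suppose that $\nu<2$. The difference $\mu_N-\bar\mu_N$ is a sum of $N$ i.i.d.\ centered vectors, with finite $\nu$-th moment, in the Hilbert space dual to $W^{1,2}(I)$. By the Marcinkiewicz--Zygmund strong law, which holds in separable Hilbert spaces \cite{dA}, its norm is almost surely $o(N^{1/\nu})$. The Markov and Nikolskii inequalities give $\|P\|_{W^{1,2}}\le Ck^4\|P\|_{L^1}$ for polynomials of degree at most $Ck$. By Lemma \ref{lem:poly}(a), almost surely for large $N$,
\[
\bigl|\|g\|^2_{\mu_N}-\|g\|_{\bar\mu_N}^2\bigr|\le Ck^4N^{1/\nu-1}\|g\|_{\bar\mu_N}^2,\qquad g\in\cH_{n-1},
\]
throughout the window. So $Z$ and $R$ in Lemma \ref{lem:comp}(b) are $\cO(k^4N^{1/\nu-1})$, and (3) follows.
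\end{proof}

\section{The Gaussian regime}\label{sec:gauss}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{Part (1).} Here the sample need not be moved. Take $\eps=\frac12$ in \eqref{eq:chernoff} and $M=\lceil C'k\rceil$ with a large constant $C'$. Let $\mathfrak G$ be the event that no $J_i$ is deficient. By \eqref{eq:cells}, $\PP(\mathfrak G^c)\le Me^{-cN/M^2}\le1/N$.

Let $L_N=(N/k)^{1/\nu}$, and mark with a prime the quantities $Z,X,R$ of the pair $\mu'=\mu_N^{L_N}$, $\bar\mu_N$. On $\mathfrak G$, Lemma \ref{lem:poly}(b) gives $\|g\|_{\mu'}^2\ge\frac14\|g\|_{\bar\mu_N}^2$ on $\cH_{n-1}$. Hence for $|i-n|\le1$,
\[
R_i'=\sup_{0\ne g\in\cH_{i+1}}\frac{|\langle g,\bar\psi_i\rangle_{\mu'}|^2}{\|g\|_{\mu'}^2}\le4\sum_{j>i}(Z'_{ij})^2 .
\]
Put $\delta=1-\E[\min(\gamma_1,L_N)]/\E[\gamma_1]$, so that $\delta\le CL_N^{1-\nu}=Cr$. Then
\[
\E[Z_{ij}']=-\delta\int\bar\psi_i\bar\psi_j\di\bar\mu_N^t,\qquad\Var Z_{ij}'\le\frac{CL_N^{2-\nu}}N\int_I\phi_i^2\phi_j^2=\frac{Cr^2}k\int_I\phi_i^2\phi_j^2 .
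\]
Bessel's inequality gives $\sum_j(\E Z_{ij}')^2\le\delta^2$. By Lemma \ref{lem:poly}(c),
\[
\sum_{j>i}\Var Z_{ij}'\le Cr^2\int_I\frac{\phi_i^2(x)\di x}{\sqrt{(x-\alpha)(\beta-x)}}\le C\sqrt k\,r^2 .
\]
In the last step we used $\phi_i^2\le Ck$ within distance $1/k$ of the endpoints, and \eqref{eq:Z} elsewhere. Thus $\E[R_i';\mathfrak G]\le C\sqrt k\,r^2$. Likewise $\E[(Z'_{ij})^2]\le Cr^2$ if $|j-n|\le1$.

To remove the truncation, note that $\E|Z_{ij}-Z_{ij}'|\le\delta$. Also $X_i\ge X_i'$, so that $R_i\le R_i'+Z_{ii}-Z_{ii}'$. Lemma \ref{lem:comp}(b) gives the bound.

\emph{Part (2).} For $\nu=2$ the same computation works without truncation. It gives $\E[Z^2+R;\mathfrak G]\le Ck^{3/2}/N=o(N^{-1/2})$. By Lemma \ref{lem:comp}(b) and \eqref{eq:Z}, with $h=h^y$,
\[
\sqrt N(y_n-\bar y_n)-\frac1{\sqrt N}\sum_{l=1}^N\bigl(\gamma_lh(\zeta_l)-\E[\gamma_1h(\zeta_1)]\bigr)\longrightarrow0\quad\text{in probability.}
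\]
We have $|h|\le Ck$ and $|\E[\gamma_1h(\zeta_1)]|\le C$, and hence $1+\E[h(\zeta_1)^2]\le Cs_N^2$. A summand can exceed $\eps s_N\sqrt N$ in modulus only if $\gamma_l\ge c\eps\sqrt N/k$, and this level tends to infinity. Since $\gamma_1$ is square integrable and independent of $\zeta_1$, Lindeberg's condition holds.

\emph{Part (3).} The upper bound is contained in part (1). For the lower bound, take $t=0$ and a small constant $c_0$. Let $n$ be the least integer with $\int x^{2n}\di\bar\mu_N\le c_0$. This integral exceeds $\alpha^2c_0$. Thus $N\beta^{2n}\asymp n$ and $n\sim\ln N/(2|\ln\beta|)$.

For $j=n,n+1$ we have $1\le\bar\lambda_j\le1+c_0$, and $|\bar u_j|\le C$ on $I$ because $\|\bar u_j\|_\TT\le1$. So \eqref{eq:int} gives $\bar u_j=1+\cO(c_0)$ on $I$, and
\[
h^a=\tfrac12\bar a_nNx^{2n}(\bar u_n^2-x^2\bar u_{n+1}^2)\asymp Nx^{2n}.
\]
Consequently $s_N^2\asymp N^2\beta^{4n}/n\asymp\ln N$. Part (2) yields $\E|a_n-\bar a_n|\ge c\sqrt{\ln N/N}$.
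\end{proof}

\section{The critical regime}\label{sec:crit}

In this section $t=0$ and $k=\lfloor\kappa N^{2/3}\rfloor$, and we use only Assumptions \ref{ass}. We first note that
\begin{equation}\label{eq:Zsmall}
\max_{|i|,|j|\le2k}\E|Z_{ij}|\longrightarrow0 .
\end{equation}
Indeed, the set $A=\{|\phi_i\phi_j|>N^{3/4}\}$ has length at most $CN^{-3/4}$. So $\int_A|\phi_i\phi_j|\to0$ uniformly in $i,j$, by Lemma \ref{lem:dens}. In \eqref{eq:Z}, the terms with $\zeta_l\in A$ or $\gamma_l>L$ contribute at most $o(1)+C\,\E[\gamma_1;\gamma_1>L]$ to the $L^1$ norm. The remaining part has variance at most $CL^2N^{-1/4}$. Letting $N\to\infty$ and then $L\to\infty$ gives \eqref{eq:Zsmall}.

\subsection{The drift of the positions}

\begin{proposition}\label{prop:drift}
There is $c>0$ such that for every $\kappa>0$, with probability tending to one,
\[
\frac1{2k}\sum_{-k\le j<k}(q_j-\bar q_j)\le-c\kappa^3 .
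\]
\end{proposition}

\begin{proof}
\emph{Step 1: functions that are small on the sample.} The function $y=(\Lambda(\alpha)-\Lambda)/(\Lambda(\alpha)+1)$ maps $\TT\cup I$ into $[0,1]$. It is bounded away from zero on $\TT$, and on $I$ it satisfies $y(\alpha)=0$ and $y'\asymp1$. Choose $C_1$ such that $\PP(y(\zeta_1)\le128s)\le C_1s/2$ for all $s>0$, and put
\[
d=\lceil5C_1N/k\rceil,\qquad p=\lceil C_1N/d^2\rceil,\qquad Y=d^2y .
\]
For large $N$ we have $p\asymp k^2/N$ and $4pd\le k$, and $Y>128$ on $\TT$. With probability tending to one, $\mu_N(I)\le N^2$ and at most $p$ eigenvalues satisfy $Y(\zeta_l)\le128$. We work on this event.

The Fej\'er kernel defines a polynomial $\Phi$ of degree $d-1$ by
\[
\Phi(\sin^2\theta)=\Bigl(\frac{\sin d\theta}{d\sin\theta}\Bigr)^2 .
\]
For $0\le y\le1$ we have $0\le\Phi(y)\le1/Y$, and $\Phi(y)\ge\frac14$ if $Y\le1$. Let $V$ be the space of functions $g=\Phi(y)^{4p}Q(Y)$, where $Q$ has degree at most $2p$ and vanishes at every $Y(\zeta_l)\le128$. Then $\dim V\ge p$. Each such $g$ is a polynomial of degree at most $k$ in $\Lambda$, so $V\subset\cH_{-k}$.

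Normalize $\max_{[0,1]}|Q|=1$. The extremal property of the Chebyshev polynomials gives $|Q(Y)|\le(4Y)^{2p}$ for $Y\ge1$. Hence $|g|\le32^{-2p}$ wherever $Y\ge128$. Where $Y\le1$ we have $|g|\ge16^{-2p}|Q|$, and Nikolskii's inequality gives $\int_0^1|Q|^2\ge(2p+1)^{-2}$. Therefore
\[
\|g\|_{\mu_N}^2\le(1+N^2)32^{-4p},\qquad\|g\|_I^2:=\int_I|g|^2\di\bar\mu_N\ge\frac{cN}{d^2p^2}16^{-4p}.
\]
As $p$ has order $N^{1/3}$, for large $N$ we obtain
\begin{equation}\label{eq:small}
\|g\|_\TT\le\|g\|_{\mu_N}\le e^{-p}\|g\|_I\qquad\text{for all }g\in V.
\end{equation}

\emph{Step 2: a determinant.} Let $\mathsf U=(U_{ij})_{-k\le i,j<k}$ and $\Gamma=\mathsf U\mathsf U^{\mathsf T}$. By \eqref{eq:U}, $\det\Gamma=\prod_jX_j$ and $\Gamma_{jj}\le1+Z_{jj}$. For $g=\sum_{j\ge-k}v_j\bar\psi_j$, put $v=(v_j)_{-k\le j<k}$. Then $|v|$ and $|\mathsf U^{\mathsf T}v|$ are the distances from $g$ to $\cH_k$ in the norms of $\bar\mu_N$ and $\mu_N$ respectively.

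Every $f\in\cH_k$ satisfies $\|f\|_I\le C\sqrt N\beta^k\|f\|_\TT\le\|f\|_\TT$. Hence
\[
\|g\|_I\le\|g-f\|_I+\|f\|_\TT\le2\|g-f\|_{\bar\mu_N}+\|g\|_\TT .
\]
For $g\in V$, \eqref{eq:small} now gives $|v|\ge\frac13\|g\|_I$ and $|\mathsf U^{\mathsf T}v|\le3e^{-p}|v|$. In particular $g\mapsto v$ is injective on $V$, and $\Gamma$ has at least $p$ eigenvalues not exceeding $9e^{-2p}$. The function $\ln s-s+1$ is nonpositive, and it is at most $-p$ at these eigenvalues. Summing it over the spectrum of $\Gamma$ gives
\[
\sum_{-k\le j<k}\ln X_j\le-p^2+\sum_{-k\le j<k}Z_{jj}.
\]
Since $p^2/k\asymp\kappa^3$, the claim follows from \eqref{eq:Zsmall}.
\end{proof}

\subsection{Rigidity of the Flaschka variables}

The next statement is deterministic.

\begin{proposition}\label{prop:rigid}
There is $\theta_0>0$, depending only on $I$, with the following property. Consider a sequence of pairs $(\mu,\bar\mu)$ of finite positive measures on $I$ along which, for all fixed $i,j\in\mathbb Z$,
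\[
a_j-\bar a_j\to0,\qquad b_j-\bar b_j\to0,\qquad Z_{ij}\to0 .
\]
If $q_0-\bar q_0\to-\theta$ for some $\theta\in(0,\infty)$, then $\theta\ge\theta_0$.
\end{proposition}

\begin{proof}
Write $f^*(z)=f(1/z)$, $\Omega=\DD\setminus I$ and $\mathcal A=\{\beta<|z|<1/\beta\}$. We study the limit of $\bar\psi_0/\psi_0$.

\emph{Step 1: two identities.} For any measure $\mu$,
\begin{equation}\label{eq:wr}
a_0(\psi_0\psi_1^*-\psi_1\psi_0^*)=\tfrac12(z^{-1}-z).
\end{equation}
Indeed, by \eqref{eq:rec} the Wronskian $a_j(\psi_j\psi_{j+1}^*-\psi_{j+1}\psi_j^*)$ does not depend on $j$. As $j\to+\infty$ we have $\lambda_j\to1$, and $u_j\to1$ on $\TT$ by \eqref{eq:int}.

For $z\in\Omega$ and $x\in\TT\cup I$, put
\[
P_z(x)=\frac{1-z^2}{1-2z\Lambda(x)+z^2}=\frac1{1-zx}+\frac z{x-z}.
\]
This is a continuous function of $\Lambda(x)$, bounded locally uniformly in $z$. We claim that
\begin{equation}\label{eq:green}
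\langle P_zg,\psi_0\rangle_\mu=g(z)\psi_0^*(z),\qquad g\in H^2 .
\end{equation}
To see this, write
\[
P_z(x)g(x)=\Bigl[\frac{g(x)}{1-zx}+z\,\frac{g(x)-g(z)}{x-z}\Bigr]+g(z)\frac z{x-z}.
\]
The bracket lies in $H^2$ and equals $g(z)$ at $x=0$, so it contributes $\lambda_0^{1/2}g(z)$. On $\TT$ the last term is orthogonal to $H^2$, so it contributes $g(z)\int z\psi_0(x)(x-z)^{-1}\di\mu(x)$. Now \eqref{eq:int} at the point $1/z$ gives \eqref{eq:green}.

\emph{Step 2: the limit in $\Omega$.} For $i\ge0$ put
\[
G_i=\psi_i\psi_0^*,\qquad\bar G_i=\bar\psi_i\bar\psi_0^*,\qquad F_i=\bar\psi_i\psi_0^* .
\]
These functions are analytic in $\Omega$. They are locally bounded along the sequence, by \eqref{eq:green} and $\|\bar\psi_i\|_\mu^2=1+Z_{ii}$. We pass to a subsequence along which they all converge.

Fix $z$ and $\eps>0$, and choose a polynomial $Q$ with $|P_z-Q(\Lambda)|\le\eps$ on $\TT\cup I$. By \eqref{eq:rec}, $\langle Q(\Lambda)\psi_i,\psi_0\rangle_\mu$ is a fixed polynomial in finitely many $a_j,b_j$, and it vanishes for $i>\deg Q$. It follows that $G_i$ and $\bar G_i$ have the same limit $G_i^\infty$. Bessel's inequality also gives $\sum_{i>\deg Q}|G_i(z)|^2\le\eps^2$, so that $\sum_i|G_i|^2\to\sum_i|G_i^\infty|^2<\infty$ pointwise.

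Since $G_0(0)=1$ and $F_0(0)=\sqrt{X_0}$, the function $S=F_0^\infty/G_0^\infty$ is meromorphic in $\Omega$, with $S(0)=e^{-\theta/2}$. The identity $F_i\bar G_0=F_0\bar G_i$ gives $F_i^\infty=SG_i^\infty$. On the other hand $F_i=\sum_{j}U_{ij}G_j$. For fixed $l$, the matrix $(U_{ij})_{0\le i\le l,\,j\ge0}$ has norm tending to one, by \eqref{eq:U}. Thus
\[
|S|^2\sum_{0\le i\le l}|G_i^\infty|^2\le\sum_{j\ge0}|G_j^\infty|^2 .
\]
Letting $l\to\infty$ gives $|S|\le1$ away from the zeros of $G_0^\infty$. So $S$ is analytic in $\Omega$. As $\Omega$ is connected and $|S(0)|<1$, we have $|S|<1$ in $\Omega$.

\emph{Step 3: continuation across the circle.} Put $\varrho=\psi_1/\psi_0$ and $\bar\varrho=\bar\psi_1/\bar\psi_0$. By \eqref{eq:wr},
\[
W:=a_0(\bar\psi_0\psi_1^*-\bar\psi_1\psi_0^*)=\frac{z^{-1}-z}2\,\frac{F_0}{G_0}+a_0F_0(\varrho-\bar\varrho).
\]
The function $W$ is analytic in $\mathcal A$. Let $r\in(\beta,1)$ be such that $F_0^\infty G_0^\infty$ has no zero on $|z|=r$. This excludes only countably many $r$.

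On that circle $\varrho-\bar\varrho=G_1/G_0-\bar G_1/\bar G_0\to0$ uniformly. Identity \eqref{eq:wr} reads $\varrho^*-\varrho=(z^{-1}-z)/(2a_0G_0)$, and likewise with bars. So $\varrho^*-\bar\varrho^*\to0$ there as well. Moreover $G_0^*=G_0$ and $F_0F_0^*=G_0\bar G_0$, so on the same circle $F_0^*$ is bounded and $(F_0/G_0)^*\to1/S$. Hence, uniformly,
\[
\frac{2W}{z^{-1}-z}\to S\quad\text{on }|z|=r,\qquad\frac{2W}{z^{-1}-z}\to\frac1{S^*}\quad\text{on }|z|=1/r .
\]
By the maximum principle, $W$ converges locally uniformly in $\mathcal A$. So $S$ has a meromorphic continuation to $\mathcal A$, with poles at most at $\pm1$, which satisfies $SS^*=1$. This identity rules out poles at $\pm1$, and then also zeros in $\mathcal A$. Since $S$ is real on the real axis, it also gives $|S|=1$ on $\TT$.

\emph{Step 4: the winding number.} Let $r_0=(1+\beta)/2$. The mean of $\ln|S|$ over $|z|=r_0$ equals $\ln r_0$ times the winding number of $S$ along $\TT$. The mean is negative, so this integer is at least one. Hence $\min_{|z|=r_0}|S|\le r_0$.

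By Montel's theorem, the analytic functions on $\Omega$ that are bounded by one and satisfy this inequality form a compact family. It contains no unimodular constant. By the maximum principle, their moduli at the origin are bounded by a number $e^{-\theta_0/2}<1$ that depends only on $I$.
\end{proof}

\subsection{Breakdown of the continuum model}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $\max_{|n|\le\kappa_0N^{2/3}}\E[D_N(n,0)]\to0$ along a subsequence, for some $\kappa_0>0$. We work along that subsequence. By Proposition \ref{prop:lower} we can fix $\kappa\le\kappa_0/2$ so small that, with probability tending to one, $q_j-\bar q_j\ge-\theta_0/2$ for all $|j|\le k$. Let $c_*=c\kappa^3$ be the constant of Proposition \ref{prop:drift}. When both estimates hold, a fraction at least $c_*/\theta_0$ of the indices $n\in[-k,k)$ satisfy
\begin{equation}\label{eq:window}
-\theta_0/2\le q_n-\bar q_n\le-c_*/2 .
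\end{equation}

Choose $n$ uniformly in $[-k,k)\cap\mathbb Z$, independently of the scattering data. Then \eqref{eq:window} has probability bounded away from zero. For fixed $i,j$, the variables $D_N(n+j,0)$ and $Z_{n+i,n+j}$ tend to zero in probability, by our supposition and by \eqref{eq:Zsmall}. By a diagonal argument, we can select for each large $N$ one outcome satisfying \eqref{eq:window}, in such a way that all these variables tend to zero along the selected outcomes.

Multiplying a measure by $x^{2n}$ shifts all lattice indices by $n$. Along a further subsequence, the selected pairs $(x^{2n}\mu_N,x^{2n}\bar\mu_N)$ therefore satisfy the hypotheses of Proposition \ref{prop:rigid} with $c_*/2\le\theta\le\theta_0/2$. This is a contradiction.
\end{proof}

\appendix
\section{Polynomial estimates}\label{app}

Put $v(x)=\sqrt{(x-\alpha)(\beta-x)}$. We use the following classical inequalities for polynomials $Q$ of degree at most $d$, $d\ge1$:
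\begin{equation}\label{eq:classical}
\int_Iv|Q'|\le Cd\int_I|Q|,\qquad\int_I|Q'|\le Cd^2\int_I|Q|,\qquad|Q(x)|^2\le\frac{Cd}{v(x)}\int_I|Q|^2 .
\end{equation}
The first two are the $L^1$ inequalities of Bernstein and Markov \cite[Chapter 8]{DT}. The third follows from Bernstein's bound for the Legendre polynomials \cite[Theorem 7.3.3]{Szego}.

\begin{proof}[Proof of Lemma \ref{lem:poly}]
(a) Fix a filled ellipse with foci $\alpha,\beta$ contained in $\DD\setminus\{0\}$. On it, the function $G=e^{t(z-1/z)/2}g$ is analytic and bounded by $e^{Ck}\|g\|_\TT$. Truncating its Chebyshev series gives a polynomial $Q$ of degree at most $Ck$ with
\begin{equation}\label{eq:approx}
\sup_I|G-Q|\le N^{-2}\|g\|_\TT .
\end{equation}
Since $\|g\|_\mu^2=\|g\|_\TT^2+\int|G|^2\di\mu$, the claim holds with $P=|Q|^2$ on the real line, by the triangle inequality.

(b) Multiply each $\sigma_i$ by a constant so that its mass becomes $\bar\mu_N(J_i)$, and call the sum $\sigma$. Then $\mu\ge\vartheta\sigma$. For $x\in J_i$ we have $|J_i|\le C(v(x)/M+M^{-2})$. By \eqref{eq:classical},
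\[
\Bigl|\int P\di(\sigma-\bar\mu_N)\Bigr|\le\sum_i\bar\mu_N(J_i)\int_{J_i}|P'|\le CN\int_I\Bigl(\frac vM+\frac1{M^2}\Bigr)|P'|\le\frac{Ck}M\int P\di\bar\mu_N .
\]
Now apply (a) to $\sigma$ and to $\bar\mu_N$.

(c) The sum equals the supremum of $N|G(x)|^2$ over all $g\in\cH_n$ with $\|g\|_{\bar\mu_N}=1$. For such $g$, \eqref{eq:approx} gives $N\int_I|Q|^2\le C$. The last inequality in \eqref{eq:classical} and \eqref{eq:approx} finish the proof.
\end{proof}

\end{document}
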